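# Exact Spectrum of Gravitational Waves Induced by a Broken Power-law Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the spectrum of scalar-induced gravitational waves (SIGWs) from a smooth broken power-law peak as an exact series, for all positive slopes and at every frequency. The main ingredient is an explicit formula for the double Mellin transform of the radiation-era kernel. We obtain the complete infrared and ultraviolet expansions, prove that they converge, and bridge the gap between them with a Poisson-summed series. The relative truncation error decreases geometrically, uniformly in frequency. We also give a finite sum with a fully explicit error bound.

## I. Introduction

Curvature perturbations generate gravitational waves at second order [1,2]. This signal probes scales far below those of the microwave background, including the scales on which primordial black holes may form. A standard template for the enhanced curvature spectrum is a broken power law, as suggested by single-field inflation [3].

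The radiation-era kernel is known in closed form [4,5], but its convolution with the curvature spectrum is usually done numerically [6]. Even for a pure power law, the amplitude $Q(n_s)$ has been obtained by numerical integration and fitting [5,7]. Analytical approximations are available for lognormal [8] and box-shaped [7,9] peaks. The leading infrared (IR) and ultraviolet (UV) scalings are also understood [10,11].

The closest work is that of Li, Yuan and Huang [12], whose formula covers the smooth broken power law at all frequencies. It replaces both the curvature spectrum and the kernel by piecewise approximants and is tested against numerical integration. It has no error bound, and no parameter with which its error can be reduced. To our knowledge it remains the best analytical result for this template.

Here we solve the same problem without approximation. We borrow several tools. The decomposition into complex powers is the FFTLog method used for large-scale structure [13]. Our evaluation of the kernel follows the expansion by regions [14]. Mellin asymptotics and pole corrections to the trapezoidal rule are classical [15]. The new results are the transformed kernel, Eq. (9), the exact spectrum, Eqs. (16), (19) and (22), and the error bounds.

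Section II collects the properties of the kernel. Section III A gives the exact spectrum, and Secs. III B and III C give its IR and UV series. We conclude in Sec. IV. All proofs are in the appendices.

## II. SIGWs in the radiation era

For Gaussian adiabatic perturbations, the late-time spectrum during radiation domination is [4,5]

$$
\Omega_{\rm GW}(k)=\iint_D du\,dv\;\mathcal T(u,v)\,\mathcal P_{\mathcal R}(uk)\,\mathcal P_{\mathcal R}(vk),\qquad D=\{|u-v|<1<u+v\}. \tag{1}
$$

We use the variables

$$
t=u-v,\quad w=4uv,\quad \xi=\frac{w}{3-t^2},\quad y=1-\frac2\xi=\frac{u^2+v^2-3}{2uv},\quad \lambda=[(u+v)^2-1](1-t^2).
$$

In terms of these, the kernel is

$$
\mathcal T=\frac{3\lambda^2}{16u^4v^4}\,f(\xi),\qquad f(\xi)=\frac{y^2}{4}\Big[(y\ln|1-\xi|-2)^2+\pi^2y^2\,\Theta(\xi-1)\Big]. \tag{2}
$$

It is symmetric and nonnegative, and it is $O(w^{-2}\ln^2w)$ at large $w$.

Below the resonance $\xi=1$ we have $\ln(1-\xi)=2\,\mathrm{artanh}(1/y)$. Therefore

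$$
f=\sum_{n\ge1}F_n\,y^{-2n}=\sum_{m,l\ge1}f_{ml}\Big(\frac{u^2}{3}\Big)^m\Big(\frac{v^2}{3}\Big)^l, \tag{3}
$$

$$
F_n=\frac1{n+2}\sum_{i=1}^n\frac1{2i+1},\qquad f_{ml}=\sum_{n=1}^{\min(m,l)}\frac{4^nF_n\,(m+l-1)!}{(2n-1)!\,(m-n)!\,(l-n)!}. \tag{4}
$$

The coefficients are positive, and the double series converges for $|u|+|v|<\sqrt3$.

Near the corner $u=0$, put $v^2=1-2u\mu+u^2$. Then

$$
\int_{1-u}^{1+u}\mathcal T\,v^b\,dv=3u\int_{-1}^1d\mu\,(1-\mu^2)^2v^{b-5}\sum_{n\ge1}F_n\Big(\frac{uv}{1+u\mu-u^2}\Big)^{2n}\equiv\sum_{m\ge0}R_m(b)\,u^{2m+3}. \tag{5}
$$

The $R_m$ are polynomials with rational coefficients. The first two are $R_0=16/45$ and $R_1=8(5b^2+15b+164)/1575$.

## III. Broken power-law spectrum

We take the spectrum of Ref. [12] with arbitrary $\alpha,\beta>0$:

$$
\mathcal P_{\mathcal R}(k)=\frac{A(\alpha+\beta)}{\beta(k/k_*)^{-\alpha}+\alpha(k/k_*)^{\beta}}=\mathcal A\,p(x),\qquad p(x)=\frac{x^\alpha}{1+x^\gamma}. \tag{6}
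$$

Here $\gamma=\alpha+\beta$, $x=(\alpha/\beta)^{1/\gamma}k/k_*$ and $\mathcal A=A\gamma\,\alpha^{-\alpha/\gamma}\beta^{-\beta/\gamma}$. We write $\Omega_{\rm GW}=\mathcal A^2W(x)$. The Mellin transform of $p$ is

$$
\hat p(a)=\int_0^\infty x^{-a-1}p(x)\,dx=\frac{\pi}{\gamma\sin[\pi(\alpha-a)/\gamma]},\qquad -\beta<{\rm Re}\,a<\alpha. \tag{7}
$$

The series below are written for generic slopes, meaning that $1,\alpha,\beta$ are linearly independent over the rationals. At other slopes some poles merge. One then adds the corresponding terms and takes their limit, which is finite. All convergence statements hold for every $\alpha,\beta>0$.

### A. Exact approach to the SIGW spectrum

The response of the kernel to two power laws is

$$
M(a,b)=\iint_Ddu\,dv\;\mathcal T(u,v)\,u^av^b,\qquad {\rm Re}\,a,\ {\rm Re}\,b>-4,\quad {\rm Re}(a+b)<3. \tag{8}
$$

In Appendix A we show that

$$
M(a,b)=\sum_{n\ge0}\sum_{j=0}^2c_n(a-b)\,H_{jn}(a+b)+\sum_{m,l\ge1}3^{1-m-l}f_{ml}\,G(a+2m,b+2l). \tag{9}
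$$

With $\rho=(z-3)/2-j-n$ and $h(\nu)=\psi(1+\nu)-\psi(1)$, the ingredients are

$$
\begin{aligned}
c_n(\delta)&=\frac{(\frac{1+\delta}2)_n(\frac{1-\delta}2)_n}{(\frac12)_n\,n!},\\
H_{jn}(z)&=\frac{12}{2^z}(-1)^{j+n}\binom2j\,3^\rho\varphi(\rho)\,B(n+\tfrac12,j+3)\;{}_2F_1(-\rho,n+\tfrac12;n+j+\tfrac72;\tfrac13),
\end{aligned}\tag{10}
$$

$$
\varphi(\nu)=-\sum_{i=0}^4\frac{(-2)^i}{\nu-i}\left\{\frac12\binom4i\Big[\pi h(\nu-i)\cot\pi\nu+\frac{\pi^2}{\sin^2\pi\nu}\Big]+\binom3i\pi\cot\pi\nu\right\}, \tag{11}
$$

$$
G(a,b)=\sqrt\pi\,\frac{\Gamma(1+\frac a2)\,\Gamma(1+\frac b2)\,\Gamma(\frac{3-a-b}2)}{\Gamma(\frac{5-a}2)\,\Gamma(\frac{5-b}2)\,\Gamma(2+\frac{a+b}2)}. \tag{12}
$$

The two sums in Eq. (9) converge like $2^{-n}$ and $3^{-m-l}$, up to subexponential factors. They continue $M$ meromorphically to all complex $a,b$. When $a+b$ is an odd integer below 3, their poles cancel and the limit is understood.

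In particular, $Q(n_s)=M(n_s-1,n_s-1)$ for $-3<n_s<5/2$. This provides a check. Summing the first few terms by hand gives

$$
M(0,0)\simeq0.9765-0.1543=0.8222,\qquad M(1,1)\simeq5.74+\pi^2/216\simeq5.78,
$$

in agreement with the published numerical values $Q(1)=0.822244$ [7] and $Q(2)=5.783$ [5].

We now turn to the peak. Define

$$
x_{\rm IR}=\min\Big\{\sqrt3-1,\ 2\sin\frac{\pi}{\max(\gamma,6)}\Big\},\qquad x_{\rm UV}=\sqrt3+1. \tag{13}
$$

The IR series (19) converges to $W$ for $x<x_{\rm IR}$, and the UV series (22) does so for $x>x_{\rm UV}$.

To cover the maximum of the spectrum, choose any $L>\ln(x_{\rm UV}/x_{\rm IR})$. For $\gamma\le8$ this only requires $L>\ln(2+\sqrt3)\simeq1.32$. Put $z_m=2\pi im/L$ and define

$$
S_L(x)=\frac1{L^2}\sum_{m,n\in\mathbb Z}\hat p(z_m)\,\hat p(z_n)\,M(z_m,z_n)\,x^{z_m+z_n}, \tag{14}
$$

$$
\begin{aligned}
U(z)={}&\hat p(z-\alpha)\sum_{n\ge0}\left[\frac{M(z-\alpha-n\gamma,\ \alpha+n\gamma)}{e^{(\alpha+n\gamma)L}-1}-\frac{M(-\beta-n\gamma,\ z+\beta+n\gamma)}{e^{(\beta+n\gamma)L}-1}\right]\\
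&+\sum_{m\ge0}\frac{\hat p(-4-2m)\,\hat p(z+4+2m)\,R_m(z+4+2m)}{e^{(4+2m)L}-1}.
\end{aligned}\tag{15}
$$

Let $W^{(L)}_{\rm IR}$ be the series (19) with every power $x^\zeta$, including the one inside the residue, replaced by $x^\zeta/(e^{\zeta L}-1)$. Let $W^{(L)}_{\rm UV}$ be the series (22) with $x^\zeta$ replaced by $x^\zeta/(e^{-\zeta L}-1)$.

> **Final result.** For all $\alpha,\beta>0$ and $x_{\rm UV}e^{-L}<x<x_{\rm IR}e^{L}$,
>
> $$
> \frac{\Omega_{\rm GW}(k)}{\mathcal A^2}=S_L(x)-\frac2L\sum_{\ell\in\mathbb Z}U(z_\ell)\,x^{z_\ell}-W^{(L)}_{\rm IR}(x)-W^{(L)}_{\rm UV}(x). \tag{16}
> $$

Equation (16) is an identity. Its range always contains $[x_{\rm IR},x_{\rm UV}]$, and it contains any given frequency once $L$ is large enough.

The series are summed in the following order. Each term of Eqs. (19) and (22) is labelled by its exponent $\zeta$. Each term of Eq. (15) is labelled by the $\zeta$ in its denominator $e^{\zeta L}-1$. There are $O(N)$ labels with $|\zeta|$ near $N$. Hence, for a fixed small $c$, we can pick $\Lambda_N\in[N,N+1]$ at distance at least $c/N$ from every $|\zeta|$ and every integer. Truncation at order $N$ keeps the terms with $|\zeta|<\Lambda_N$ and the Fourier indices of modulus at most $N$. This leaves $O(N^2)$ terms.

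Fix $x_-<x_{\rm IR}$ and $x_+>x_{\rm UV}$ inside the range of Eq. (16). Let $W_N$ be the truncation of Eq. (19) for $x<x_-$, of Eq. (16) for $x_-\le x\le x_+$, and of Eq. (22) for $x>x_+$. Appendices B and C prove that, for large $N$,

$$
\sup_{0<x<\infty}\left|\frac{W_N(x)}{W(x)}-1\right|\le Ce^{-cN}. \tag{17}
$$

Here and below, $C$ and $c$ denote positive constants independent of $x$ and $N$. They may depend on the slopes and on the auxiliary choices.

For data analysis it may be simpler to take a larger $L$ and keep only $S_{L,N}$, the part of Eq. (14) with $|m|,|n|\le N$. The matrix $M(z_m,z_n)$ does not depend on the slopes, so it is needed only once. For every $x,L>0$ and $N\ge1$, Appendix D gives

$$
|W-S_{L,N}|\le2\Sigma\left[\frac{M(\alpha',0)\,x^{\alpha'}}{e^{\alpha'L}-1}+\frac{M(-\beta',0)\,x^{-\beta'}}{e^{\beta'L}-1}\right]+M(0,0)\,\tau\,(2\Sigma+\tau), \tag{18}
$$

where

$$
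\Sigma=1+\frac{\hat p(0)}L,\qquad \tau=\frac1\pi\ln\coth\frac{\pi^2N}{\gamma L}.
$$

The exponents are free within $0<\alpha'\le\alpha$, $\alpha'<3$ and $0<\beta'\le\beta$, $\beta'<4$. Equation (18) contains no unknown constant.

### B. IR behavior

For $x<x_{\rm IR}$,

$$
\begin{aligned}
W(x)={}&\sum_{n\ge0}(-1)^nx^{2\alpha+n\gamma}\sum_{i=0}^nM\big(\alpha+i\gamma,\ \alpha+(n-i)\gamma\big)\\
&-\sum_{s\ge0}\ \operatorname*{Res}_{z=3+2s}\Big[x^z\,\hat p(z-\alpha)\sum_{j\le2,\ j+n\le s}g_n(z)H_{jn}(z)\Big].
\end{aligned}\tag{19}
$$

The polynomials $g_n$ are defined by

$$
\frac{\sinh[(z+\beta-\alpha)\theta]}{\cosh\theta\,\sinh\gamma\theta}=\sum_{n\ge0}g_n(z)\,(-\sinh^2\theta)^n. \tag{20}
$$

Each residue is $x^{3+2s}$ times a quadratic polynomial in $\ln x$.

For $s=0$ we need $g_0=(z+\beta-\alpha)/\gamma$ and $\varphi(\nu)=-\frac1{2\nu^3}-\frac1{\nu^2}-\frac{4+\pi^2}{4\nu}+O(1)$. With $\chi=\pi(3+\beta-\alpha)/\gamma$, the leading terms of the two sums are

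$$
\begin{aligned}
W\simeq M(\alpha,\alpha)\,x^{2\alpha}+\frac{16\,\chi\,x^3}{5\gamma\sin\chi}\bigg\{&\Big[\ln\frac x2+1+\frac E2+\frac\pi\gamma\Big(\frac1\chi-\cot\chi\Big)\Big]^2\\
&+\frac{\pi^2}{\gamma^2}\Big(\frac1{\sin^2\chi}-\frac1{\chi^2}\Big)+\frac{\pi^2+V}4\bigg\}.
\end{aligned}\tag{21}
$$

Here $E$ and $V$ are the mean and variance of $\ln(3-t^2)$ under the weight $\frac{15}{16}(1-t^2)^2$ on $[-1,1]$:

$$
E=\ln2+\frac{3\sqrt3}2\ln(2+\sqrt3)-\frac{46}{15}\simeq1.048,\qquad V\simeq0.004.
$$

The remainder in Eq. (21) is $O(x^\zeta)$ for any $\zeta<\min(2\alpha+\gamma,5)$. For example, $\alpha=4$ and $\beta=2$ give $W\simeq\frac{8\pi}{45}x^3[(\ln x+0.924)^2+2.565]$.

Equation (21) reproduces the known scalings $k^{2\alpha}$ for $\alpha<3/2$ and $k^3\ln^2k$ for $\alpha>3/2$ [10–12], now with exact coefficients. At $\alpha=3/2$ its two terms merge, with leading behavior $-\frac{16}{15}x^3\ln^3x$.

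The IR coefficients of Ref. [12] are built from an approximant to $\mathcal P_{\mathcal R}^2$. That work also sets $t=0$ inside the logarithm, which replaces $E$ by $\ln3\simeq1.099$ and $V$ by zero. Neither error disappears from the coefficients as $k\to0$.

### C. UV behavior

For $x>x_{\rm UV}$,

$$
\begin{aligned}
W(x)={}&\sum_{n\ge0}(-1)^nx^{-2\beta-n\gamma}\sum_{i=0}^nM\big(-\beta-i\gamma,\ -\beta-(n-i)\gamma\big)\\
&+2\sum_{m,n\ge0}(-1)^n\,\hat p(-4-2m)\,R_m(-\beta-n\gamma)\,x^{-4-2m-\beta-n\gamma}.
\end{aligned}\tag{22}
$$

The leading terms of the two sums are

$$
W\simeq M(-\beta,-\beta)\,x^{-2\beta}+\frac{32\pi}{45\gamma\sin[\pi(\alpha+4)/\gamma]}\,x^{-4-\beta}. \tag{23}
$$

The first dominates for $\beta<4$ and the second for $\beta>4$. At $\beta=4$ they merge, with leading behavior $\frac{32}{45}x^{-8}\ln x$. The coefficients of $x^{-4-\beta}$ and $x^{-8}\ln x$ agree with Ref. [12]. The coefficient of $x^{-2\beta}$ was approximated there and is exact here.

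## IV. Conclusion

We have evaluated the SIGW spectrum of a smooth broken power law exactly. Equations (16), (19) and (22) cover all frequencies and all positive slopes. A relative accuracy $\epsilon$ is reached at every frequency with $O(\ln^2\epsilon)$ terms, whose coefficients follow from the geometrically convergent series (9). Since $M(a,b)$ depends only on the kernel, it applies equally to other templates with a known Mellin transform, such as the lognormal peak.

The constants in Eq. (17) are not uniform in the slopes. Narrow peaks need more terms, as the ratio $N/(\gamma L)$ in Eq. (18) shows. We have not implemented the series and make no claim about running time. Non-Gaussianity, dissipation and changes in the equation of state are not included.

## Appendix A: Evaluation of $M(a,b)$

**Two auxiliary integrals.** Define $\varphi(\nu)=\int_0^\infty\xi^{\nu-1}f(\xi)\,d\xi$ for $-2<{\rm Re}\,\nu<0$. Write

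$$
f=\tfrac14y^4\big[\ln^2|1-\xi|+\pi^2\Theta(\xi-1)\big]-y^3\ln|1-\xi|+y^2 ,
$$

and expand the powers of $y=1-2/\xi$. Split the integral at $\xi=1$ and continue each half separately in $\nu$. The halves are $\epsilon$-derivatives, at $\epsilon=0$, of $B(\nu,1+\epsilon)$ and $B(-\nu-\epsilon,1+\epsilon)$. For pure powers of $\xi$ they cancel. For the other terms, the reflection formulas for $\psi$ and $\psi'$ give the transforms

$$
\ln|1-\xi|\ \mapsto\ \frac{\pi\cot\pi\nu}{\nu},\qquad \ln^2|1-\xi|+\pi^2\Theta(\xi-1)\ \mapsto\ -\frac2\nu\Big[\pi h(\nu)\cot\pi\nu+\frac{\pi^2}{\sin^2\pi\nu}\Big].
$$

This proves Eq. (11).

Next take $u=|\boldsymbol q|$ and $v=|\boldsymbol q-\boldsymbol n|$ in seven dimensions, where $\boldsymbol n$ is a unit vector. The measure is $d^7q=\frac{\pi^3}{16}\lambda^2uv\,du\,dv$. The massless one-loop integral is [16]

$$
\int\frac{d^7q}{u^{2\nu_1}v^{2\nu_2}}=\pi^{7/2}\,\frac{\Gamma(\frac72-\nu_1)\Gamma(\frac72-\nu_2)\Gamma(\nu_1+\nu_2-\frac72)}{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(7-\nu_1-\nu_2)} .
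$$

For ${\rm Re}\,a,{\rm Re}\,b>-2$ and ${\rm Re}(a+b)<3$, it follows that

$$
\iint_D\frac{\lambda^2}{16u^4v^4}\,u^av^b\,du\,dv=G(a,b). \tag{A1}
$$

**Finite parts.** The domain $D$ has three ends: $w\to\infty$, $u\to0$ and $v\to0$. At each end the integrands of Eqs. (8) and (A1) have convergent expansions in powers, multiplied at the first end by logarithms. Cutting off the ends and integrating these expansions term by term gives the analytic continuation. We call this the finite part of the integral. It is linear in the integrand. By Eq. (5), the corner $u\to0$ gives $M$ simple poles at $a=-4-2m$, with residues $R_m(b)$.

**Matching.** Put $u/v=e^{2\theta}$, so that $\sinh\theta=t/\sqrt w$ and $du\,dv=dw\,dt/(4\sqrt w\cosh\theta)$. For an even function $g$ and $\nu=(z-3)/2$,

$$
\iint_D\mathcal T\,(uv)^{z/2}g(\theta)\,du\,dv=\int_{-1}^1dt\int_{1-t^2}^\infty dw\;\omega f,\qquad
\omega=\frac{12}{2^z}(1-t^2)^2w^{\nu-1}\Big(1-\frac{1-t^2}w\Big)^2\frac{g(\theta)}{\cosh\theta}. \tag{A2}
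$$

For $M$ we have $z=a+b$ and $g=\cosh\delta\theta$, with $\delta=a-b$. Take $(a,b)$ in the domain (8), with $\nu\notin\mathbb Z$. The Gauss identity

$$
\frac{\cosh\delta\theta}{\cosh\theta}={}_2F_1\Big(\frac{1+\delta}2,\frac{1-\delta}2;\frac12;-\sinh^2\theta\Big)=\sum_nc_n(\delta)\Big(-\frac{t^2}w\Big)^n
$$

gives $\omega=\sum_{r\ge0}\omega_r(t)\,w^{\nu-1-r}$ with bounded $\omega_r$. This converges uniformly for $w\ge w_1=3/2$.

For $w\le w_1$ we have $\xi\le3/4$, so $f=\sum_{q\ge2}\phi_q(t)w^q$ converges uniformly. The $\phi_q$ are nonnegative multiples of $(3-t^2)^{-q}$. Subtracting the range $0<w<w_1$ from the definition of $\varphi$, and continuing in the exponent, gives

$$
\int_{w_1}^\infty\omega f\,dw=\sum_r\omega_r\,(3-t^2)^{\nu-r}\varphi(\nu-r)-\sum_{r,q}\frac{\omega_r\phi_q\,w_1^{\nu-r+q}}{\nu-r+q}. \tag{A3}
$$

Both sums converge absolutely. The $t$ integral of the first one involves only

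$$
\int_{-1}^1t^{2n}(1-t^2)^{2+j}(3-t^2)^\rho\,dt=3^\rho B(n+\tfrac12,j+3)\,{}_2F_1(-\rho,n+\tfrac12;n+j+\tfrac72;\tfrac13),
$$

and yields the first sum in Eq. (9).

Now combine the second sum in Eq. (A3) with the remaining integral over $1-t^2<w<w_1$, and expand $\phi_q$ in $t^2$. The coefficients are nonnegative and $w_1+t^2\le5/2<3$, so the series converges absolutely. We may therefore group its terms by their degree in $(u,v)$. Each group is the finite part of the integral (A2), with $f$ replaced by one homogeneous component of Eq. (3). By linearity and Eq. (A1), the groups add up to the second sum in Eq. (9).

**Convergence.** For $\nu\notin\mathbb Z$ we have $c_n=O(n^{-1/2})$ and $\varphi(\nu-n)=O(n^{-1}\ln n)$. Since $t^2/(3-t^2)\le1/2$, the terms of the first sum are $O(2^{-n})$.

In the second sum put $s=m+l$. By the reflection formula, $|G(a+2m,b+2l)|$ is bounded by a power of $s$ times

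$$
(m!\,l!/s!)^2\le(s+1)^2(m/s)^{2m}(l/s)^{2l}.
$$

Evaluate Eq. (3) at $(u,v)=\sqrt3\varrho\,(m/s,l/s)$ with $\varrho<1$. There $\xi\le\varrho^2$, so positivity gives $f_{ml}(m/s)^{2m}(l/s)^{2l}\le f(\varrho^2)\varrho^{-2s}$. The terms are thus bounded by a power of $s$ times $(3\varrho^2)^{-s}$.

These estimates are locally uniform away from the poles of the terms. Equation (9) therefore extends to all $a,b$ by analytic continuation.

## Appendix B: The IR and UV series

**Mellin transform of $W$.** For small $\epsilon>0$ we have $p(x)\le x^{\pm\epsilon}$, so $W\le M(\pm\epsilon,\pm\epsilon)\,x^{\pm2\epsilon}$. Hence $\hat W(z)=\int_0^\infty x^{-z-1}W\,dx$ exists near the imaginary axis. Partial fractions give

$$
p(xu)\,p(xv)=x^\alpha\,\frac{u^\gamma v^\alpha p(xu)-u^\alpha v^\gamma p(xv)}{u^\gamma-v^\gamma}.
$$

Transform this identity for $\alpha-\beta<{\rm Re}\,z<2\alpha$, continue it to ${\rm Re}\,z>-2\beta$, and integrate over $D$. The result is $\hat W(z)=\hat p(z-\alpha)K(z)$, with

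$$
K(z)=\iint_D\mathcal T\,\frac{u^{z+\beta}v^\alpha-u^\alpha v^{z+\beta}}{u^\gamma-v^\gamma}\,du\,dv=\iint_D\mathcal T\,(uv)^{z/2}\frac{\sinh[(z+\beta-\alpha)\theta]}{\sinh\gamma\theta}\,du\,dv. \tag{B1}
$$

**A bound on $K$.** Fix $0<x_1<x_{\rm IR}$ and $x_2>x_{\rm UV}$. Let $d$ be the distance from $z$ to the set $\{2,3,4,\dots\}\cup\{-4-\beta-2m-n\gamma:\ m,n\ge0\}$. We show that $K$ is meromorphic and that

$$
|K(z)|\le C(1+|z|)(1+d^{-3})\max\big(x_1^{-{\rm Re}\,z},\,x_2^{-{\rm Re}\,z}\big). \tag{B2}
$$

Choose a Lipschitz partition of unity $\chi_0+\chi_1+\chi_2=1$ on the positive axis. Let $\chi_0$ be supported below $1/x_{\rm UV}$, $\chi_2$ above $1/x_{\rm IR}$, and $\chi_1$ in $[1/x_2,1/x_1]$. In the first form of Eq. (B1), replace $u^z$ by $\sum_i\chi_i(u)u^z$, and likewise $v^z$.

The $\chi_1$ piece is an integral over a bounded part of $D$, where $|u-v|/|u^\gamma-v^\gamma|$ is bounded. It is entire. The Lipschitz bound on $\chi_1(u)u^{z+\beta-\alpha}$ shows that it obeys Eq. (B2).

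By symmetry, the other two pieces equal $\int\chi_i(u)u^{z-1}\sigma(u)\,du$, where

$$
\sigma(u)=2u^{\beta+1}\;{\rm P.V.}\!\int_{|1-u|}^{1+u}\frac{\mathcal T(u,v)\,v^\alpha}{u^\gamma-v^\gamma}\,dv .
$$

For small $u$, put $v=1+u\eta$ with $\eta\in[-1,1]$. If $|u|\le u_1<1/x_{\rm UV}=(\sqrt3-1)/2$, then $|u|+|v|<\sqrt3$, and Eq. (3) shows that $\mathcal T$ is holomorphic in $u$. Cauchy's estimate gives $|R_m(-\beta-n\gamma)|\le Cu_1^{-2m}(1-u_1)^{-n\gamma}$. Since $u_1<1/2$, the series

$$
\sigma(u)=-2\sum_{m,n\ge0}R_m(-\beta-n\gamma)\,u^{4+\beta+2m+n\gamma} \tag{B3}
$$

converges absolutely for $u<1/x_{\rm UV}$.

For large $u$, put $v=u-t$ and use $(u+v)^2-3=(2u-t-\sqrt3)(2u-t+\sqrt3)$. Then $u^4\mathcal T$ is a quadratic polynomial in $\ln u$. Its coefficients are smooth in $t$ and holomorphic in $1/u$ for $|1/u|<\sqrt3-1$. The remaining factor is

$$
\frac{u^\beta v^\alpha}{u^\gamma-v^\gamma}=\frac{(1+q)^\alpha}{1-(1+q)^\gamma},\qquad q=-\frac tu .
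$$

In the unit disc it has a simple pole at $q=0$. It has other poles there only if $\gamma>6$, and the nearest lie at $|q|=2\sin(\pi/\gamma)$. The principal value pairs $t$ with $-t$ and removes the pole at $t=0$. Hence $\sigma=\sum_{r\ge2}u^{-r}\sigma_r(\ln u)$ with quadratic polynomials $\sigma_r$, and the series converges absolutely for $u>1/x_{\rm IR}$.

Integrate the two series term by term over $(0,1/x_2)$ and $(1/x_1,\infty)$. This gives the continuation, with poles of order at most three, and these contributions obey Eq. (B2). The leftover integrals run over subsets of $[1/x_2,1/x_1]$ and obey it too.

**Contour shift.** The factor $\hat p(z-\alpha)$ decays as $e^{-\pi|{\rm Im}\,z|/\gamma}$. We may therefore move the contour in $W=\int\frac{dz}{2\pi i}x^z\hat W(z)$ to ${\rm Re}\,z=\pm\Lambda_N$. By Eq. (B2), the remaining integrals are at most

$$
CN^4(x/x_1)^N\quad(x<x_1),\qquad CN^4(x_2/x)^N\quad(x>x_2). \tag{B4}
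$$

So $W$ is minus the sum of the right-hand residues for $x<x_{\rm IR}$, and the sum of the left-hand residues for $x>x_{\rm UV}$.

**Residues.** For generic slopes there are three kinds of poles.

(i) The poles of $\hat p(z-\alpha)$. At $z=2\alpha+n\gamma$ the residue is $(-1)^{n+1}$, and the ratio in Eq. (B1) is the finite sum $\sum_{i=0}^nu^{\alpha+i\gamma}v^{\alpha+(n-i)\gamma}$. At $z=-2\beta-n\gamma$ the residue is again $(-1)^{n+1}$, and the ratio is $-\sum_{i=0}^nu^{-\beta-i\gamma}v^{-\beta-(n-i)\gamma}$. Linearity of the finite part gives the first lines of Eqs. (19) and (22). The pole at $z=\alpha-\beta$ is cancelled, because the ratio vanishes there.

(ii) The left-hand poles of $K$. By Eq. (B3), the residue of $K$ at $z=-4-\beta-2m-n\gamma$ is $-2R_m(-\beta-n\gamma)$. There $\hat p(z-\alpha)=(-1)^{n+1}\hat p(-4-2m)$. This gives the second line of Eq. (22).

(iii) The right-hand poles of $K$. Insert Eq. (20) into Eq. (A2) for $w>w_1$, now with $w_1$ large. The $(j,n)$ term contains $\int_{w_1}^\infty w^{\rho-1}f\,dw$, whose poles lie only at $\rho=0,1,2,\dots$ For ${\rm Re}\,\rho>-2$ this integral differs from $(3-t^2)^\rho\varphi(\rho)$ by an analytic function. The poles of $K$ thus lie at $z=3+2s$, with the same singular part as $\sum_{j+n\le s}g_nH_{jn}$. This gives the second line of Eq. (19).

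Finally, $\hat W$ is continuous in the slopes on a small circle around any pole. The residue at a merged pole is therefore the limit of the sum of the generic residues.

## Appendix C: Proof of the final result

**First Poisson sum.** Poisson summation in $\ln x$ gives

$$
\sum_{j\in\mathbb Z}W(xe^{jL})=\frac1L\sum_{\ell\in\mathbb Z}\hat W(z_\ell)\,x^{z_\ell}. \tag{C1}
$$

Both sides converge absolutely. Summing geometric series under the inverse Mellin integral, we find

$$
\sum_{j\ge1}W(xe^{\mp jL})=\int_{{\rm Re}\,z=\pm\epsilon}\frac{dz}{2\pi i}\,\frac{x^z\,\hat W(z)}{e^{\pm zL}-1}.
$$

In the range of Eq. (16), $xe^{-L}<x_{\rm IR}$ and $xe^L>x_{\rm UV}$. The contour shifts of Appendix B then apply, and the two integrals equal $W^{(L)}_{\rm IR}$ and $W^{(L)}_{\rm UV}$. Their truncation errors are bounded by Eq. (B4), with $x$ replaced by $xe^{\mp L}$.

**Second Poisson sum.** For imaginary $z$, define

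$$
\Phi_z(a)=\hat p(a)\,\hat p(z-a)\,M(a,z-a),\qquad J_z(Y)=\int_{i\mathbb R}\frac{da}{2\pi i}\,\Phi_z(a)\,e^{aY}.
$$

Inserting the inverse transform of Eq. (7) twice into Eq. (1) shows that $\hat W(z)=J_z(0)$. The function $\Phi_z$ is analytic and exponentially decaying in a strip around the imaginary axis, so Poisson summation applies again. The symmetry $a\to z-a$ and $e^{z_\ell L}=1$ imply $J_{z_\ell}(-jL)=J_{z_\ell}(jL)$. Therefore

$$
\hat W(z_\ell)=\frac1L\sum_{m\in\mathbb Z}\Phi_{z_\ell}(z_m)-2\int_{{\rm Re}\,a=-\epsilon}\frac{da}{2\pi i}\,\frac{\Phi_{z_\ell}(a)}{e^{-aL}-1}. \tag{C2}
$$

The poles to the left of this contour are at $a=z_\ell-\alpha-n\gamma$, $a=-\beta-n\gamma$ and $a=-4-2m$. Using $\hat p(a+\gamma)=-\hat p(a)$, their residues are the three families of terms in $U(z_\ell)$. Merged poles are treated as in Appendix B. Equations (C1) and (C2) thus give Eq. (16), provided that the contour can be closed to the left.

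**Closing the contour.** Choose $e^{-L}<r_0<r_1<x_{\rm IR}/x_{\rm UV}$. Equation (13) implies $r_1<2-\sqrt3$ and $\arcsin r_1<\pi/\gamma$. Put $r=u/v$, and let $z$ be imaginary and ${\rm Re}\,a\le0$.

The region $r>r_0$ contributes at most $M(0,0)\,r_0^{{\rm Re}\,a}$ to $|M(a,z-a)|$. The region $r<r_0$ contributes $\int_0^{r_0}r^a\,T_z(r)\,dr$, where

$$
T_z(r)=r\int_{-1}^1d\eta\;v^{z+3}\,\mathcal T(rv,v),\qquad v=\frac1{1+r\eta}.
$$

For complex $|r|\le r_1$ we have $|u|+|v|\le(1+r_1)/(1-r_1)<\sqrt3$ and $|\arg v|\le\arcsin r_1$. Hence $T_z$ is holomorphic, odd, $O(r^3)$, and bounded by $Ce^{|z|\arcsin r_1}$. Integrating its Taylor series term by term gives

$$
|M(a,z-a)|\le CN\,r_0^{-\Lambda_N}e^{|z|\arcsin r_1}\qquad\text{on }{\rm Re}\,a=-\Lambda_N .
$$

On the same line, $\int|\hat p(a)\hat p(z-a)|\,|da|\le CN^2(1+|z|)e^{-\pi|z|/\gamma}$. The remainder in Eq. (C2) is therefore at most

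$$
CN^3(1+|z_\ell|)\,e^{-(\pi/\gamma-\arcsin r_1)|z_\ell|}\,(r_0e^L)^{-N}. \tag{C3}
$$

This is summable over $\ell$ and decreases geometrically in $N$, which proves Eq. (16).

**Uniform relative error.** The line ${\rm Re}\,a=-\epsilon$ gives $|U(z_\ell)|\le Ce^{-c|\ell|}$. The terms of $S_L$ also decay geometrically, because $|M(z_m,z_n)|\le M(0,0)$. Together with Eqs. (B4) and (C3), this bounds the error on $[x_-,x_+]$ by $Ce^{-cN}$. On that interval $W$ is bounded away from zero.

Restricting Eq. (1) to a fixed compact patch of $D$ gives $W\ge c\,x^{2\alpha}$ for $x\le1$ and $W\ge c\,x^{-2\beta}$ for $x\ge1$. Choose $x_1>x_-$ and $x_2<x_+$ in Eq. (B4). For $N>2\max(\alpha,\beta)$, the relative errors in the two tails are at most $CN^4(x_-/x_1)^{N-2\alpha}$ and $CN^4(x_2/x_+)^{N-2\beta}$. This proves Eq. (17).

## Appendix D: The explicit error bound

Define the periodized spectrum

$$
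p_L(x)=\sum_{j\in\mathbb Z}p(xe^{jL})=\frac1L\sum_{m\in\mathbb Z}\hat p(z_m)\,x^{z_m}.
$$

Then $S_L=\iint_D\mathcal T\,p_L(xu)\,p_L(xv)\,du\,dv$. Since $p\le1$ and $p$ is unimodal in $\ln x$, comparing the sum with its integral gives $p_L\le\Sigma$. From $p\le\min(x^{\alpha'},x^{-\beta'})$ we obtain

$$
0\le p_L(x)-p(x)\le\frac{x^{\alpha'}}{e^{\alpha'L}-1}+\frac{x^{-\beta'}}{e^{\beta'L}-1}.
$$

The kernel is symmetric and nonnegative, so $S_L-W$ lies between zero and the first term of Eq. (18).

Next, $|\hat p(z_m)|\le\pi/[\gamma\sinh(2\pi^2|m|/\gamma L)]$. Dropping the modes $|m|>N$ therefore changes $p_L$ by at most

$$
\frac{2\pi}{\gamma L}\int_N^\infty\frac{dm}{\sinh(2\pi^2m/\gamma L)}=\tau .
$$

It follows that $|S_L-S_{L,N}|\le M(0,0)\,\tau(2\Sigma+\tau)$, which completes the proof of Eq. (18).
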